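\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\conv}{conv}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{pro}[thm]{Problem}

\title{On colorings of embeddable hypergraphs:\\ one elementary construction for all $d\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\chi_L(k,d)$ be the supremum of the weak chromatic numbers of finite $k$-uniform hypergraphs that embed linearly in $\RR^d$. We prove that $\chi_L(k,d)=\infty$ whenever $d\geq 3$ and $2\leq k\leq d+1$. The proof is a short induction with affine maps of $\RR^3$, and its only combinatorial tool is the pigeonhole principle. It replaces three separate constructions of Lee and Nevo, and it covers tetrahedra in $\RR^3$, the case left open by Dobbins and Lee. We deduce directly that every triangulable $d$-manifold with $d\geq 3$ has triangulations whose $s$-faces need arbitrarily many colors, for all $1\leq s\leq d$.
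\end{abstract}

\section{Introduction}
Four colors suffice for a graph drawn in the plane. This paper concerns the analogous question for simplicial complexes in $\RR^d$: does embeddability limit the number of colors needed to avoid a monochromatic facet? We give a single elementary construction showing that for $d\geq3$ it does not, whatever the (positive) dimension of the facets.

\smallskip

An \textit{$m$-coloring} of a set is a map from it to $[m]=\{1,\dots,m\}$. A hypergraph $H$ is \textit{$m$-colorable} if some $m$-coloring of its vertices is constant on no hyperedge, and the least such $m$ is its \textit{(weak) chromatic number} $\chi(H)$. For $2\leq k\leq d+1$, consider the finite $k$-uniform hypergraphs whose hyperedges are the maximal faces of a simplicial complex with a geometric (that is, linear) embedding in $\RR^d$. We write $\chi_L(k,d)$ for the supremum of their chromatic numbers. Allowing piecewise linear embeddings defines $\chi_{PL}(k,d)$, so $\chi_{PL}(k,d)\geq\chi_L(k,d)$. For a triangulable $d$-manifold $M$, we write $\chi_s(M)$ for the supremum, over all triangulations of $M$, of the chromatic number of the hypergraph of $s$-dimensional faces.

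Lee and Nevo \cite{LN} proved parts A, B and D of the following theorem, and in place of part C they showed that $\chi_L(d+1,d)\geq 3$ for odd $d$.

\begin{mainthm}
The following hold for every $d\geq 3$.

A. If $2\leq k\leq d$, then $\chi_L(k,d)=\infty$.

B. $\chi_{PL}(d+1,d)=\infty$.

C. $\chi_L(d+1,d)=\infty$.

D. If $M$ is a triangulable $d$-manifold and $1\leq s\leq d$, then $\chi_s(M)=\infty$.
\end{mainthm}

We obtain A, B and C together. In $\RR^3$ we construct point sets of any prescribed size whose convex hulls pairwise share at most one point, and which form a hypergraph of large chromatic number. A perturbation inside $\RR^d$ turns these sets into simplices. As the simplices touch only at vertices, they are easily completed to a triangulation, and this gives D. All the proofs are self-contained.

Part C is known for $d\geq4$ by work of Dobbins and Lee \cite{DL}; to our knowledge it is new for $d=3$. Their examples come from the boundaries of simplicial polytopes of dimension at least five. We do not obtain polytopes, so the following case of a problem from \cite{LN} is not settled here.

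\begin{pro}
Do the facet hypergraphs of simplicial $4$-polytopes have unbounded chromatic number?
\end{pro}

\textbf{Discussion of previous literature.}
Heise, Panagiotou, Pikhurko and Taraz \cite{HPPT} proved $\chi_L(k,d)=\infty$ for $k\geq3$ and $d\geq 2k-3$, and Lutz and M\o ller \cite{LM} proved D for $s\leq\lceil d/2\rceil$. In \cite{LN} each of the four parts has its own argument. Part A places the hypergraphs of Ackerman, Keszegh and P\'alv\"olgyi \cite{AKP} on the moment curve. Part B combines the Hales--Jewett theorem with a PL embedding of linear hypergraphs. The bound $3$ comes from a perturbed pair of cyclic polytopes. Part D uses the PL extension theorem of Adiprasito and Pat\'akov\'a \cite{AP}.

Dobbins and Lee \cite{DL} found a shorter route when $d\geq 4$. Using the Veronese map into $\RR^5$, they realize the combinatorial lines of a Hales--Jewett cube as facets of a polytope, and then pass to Schlegel diagrams and connected sums. They also obtain transversal ratios tending to $1$, a question we do not address. Their method does not reach $\RR^3$, where the arguments of \cite{LN} were still needed. Our proof treats all $d\geq3$ alike and uses neither the Hales--Jewett theorem nor any other theorem quoted above.

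Several of our ingredients have earlier sources. Attaching many copies of the previous structure to one common set of points is Tutte's idea \cite{Descartes}. Closest to our use of it is the construction by Davies \cite{Davies} of intersection graphs of boxes and of lines in $\RR^3$, where the copies are attached along homothetic copies of a finite subset of a line. We need only approximate homothetic copies, and Lemma \ref{lemma_copies} finds them by the iterated blow-up argument that R\"odl and Sales \cite{RS} give for approximate arithmetic progressions. Recording colors in labels and applying the pigeonhole principle at the end is in the spirit of the augmented trees of Alon, Kostochka, Reiniger, West and Zhu \cite{AKRWZ}. Proposition \ref{prop_extension} is a special case of an extension result that goes back to Bing \cite[Section I.2]{Bing} (see also \cite{AP}), and its proof follows his idea of shielding the simplices before subdividing. Our contribution is the induction hypothesis of Proposition \ref{prop_kites}, which lets each hyperedge keep growing without running into the others, and the affine maps that preserve it.

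\medskip

\textbf{Outline.}
Section \ref{section_linear} contains the construction and proves parts A, B and C. Section \ref{section_manifolds} derives part D.

\section{\texorpdfstring{$\chi_L(k,d)$}{XL(k,d)} is unbounded when \texorpdfstring{$2\leq k\leq d+1$}{2<=k<=d+1} and \texorpdfstring{$d\geq3$}{d>=3}}
\label{section_linear}
Subsection \ref{subsection_criterion} gives the condition by which we certify embeddings. In Subsection \ref{subsection_ABC} we state what the construction provides and deduce parts A, B and C. The construction itself is in Subsection \ref{subsection_construction}.

\subsection{A separation criterion for embeddability}
\label{subsection_criterion}
Let $P,Q\subseteq\RR^d$ be finite. An affine function $h$ \textit{separates} $P$ from $Q$ if
\begin{equation}\label{eqn_sep}
h\geq0 \text{ on } P,\qquad h\leq 0\text{ on }Q,\qquad\text{and $h$ has at most one zero in $P\cup Q$.}
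\end{equation}
We then call $P$ and $Q$ \textit{separated}. This relation is symmetric and passes to subsets of $P$ and $Q$.

\begin{lemma}\label{lemma_separation}
If $P$ and $Q$ are separated, then $\conv(P)\cap\conv(Q)=P\cap Q$, and this set has at most one point. Moreover, $P$ and $Q$ stay separated under every sufficiently small perturbation of the points of $P\cup Q$.
\end{lemma}
\begin{proof}
Let $h$ be as in (\ref{eqn_sep}) and let $p\in\conv(P)\cap\conv(Q)$. Then $h(p)=0$, so $p$ is a convex combination of zeros of $h$ in $P$. Hence $p$ is the only zero of $h$ in $P\cup Q$, and $p\in P$. Likewise $p\in Q$. For the second claim, keep $h$ if it has no zero in $P\cup Q$. If it has one, and this point moves to $v$, use $h-h(v)$. The strict inequalities at the other points survive by continuity.
\end{proof}

\subsection{Proof of Theorems A, B and C}
\label{subsection_ABC}
Fix the number $m\geq1$ of colors, and put $u(t)=(1,t,0)$ for $t\in\RR$. An \textit{$n$-kite} is a pair $(P,t)$, where $P$ is a set of $n$ points of $\RR^3$, each with a label from $[m]$, and $t>0$ is a number called the \textit{slope}. The vector $u(t)$ is the \textit{direction} of the kite; it says where $P$ will grow next. Labels belong to the kite, so two kites may label a common point differently. An $m$-coloring of $\RR^3$ \textit{matches} $(P,t)$ if the color of every point of $P$ equals its label.

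Two kites $(P,t)$ and $(P',t')$ are \textit{separated} if some affine function $h$ separates $P$ from $P'$ and its linear part $h_0$ satisfies
\begin{equation}\label{eqn_directions}
h_0(u(t))>0>h_0(u(t')).
\end{equation}

\begin{prop}\label{prop_kites}
For every $n\geq0$ there is a finite family of pairwise separated $n$-kites such that every $m$-coloring of $\RR^3$ matches one of them.
\end{prop}

\begin{proof}[Proof of Theorems A, B and C]
Let $d\geq 3$ and $2\leq k\leq d+1$, and apply Proposition \ref{prop_kites} with $n=(k-1)m+1$. In each kite choose $k$ points with the same label, and let $H$ be the hypergraph formed by these $k$-sets. Any $m$-coloring of the vertices of $H$, extended arbitrarily to $\RR^3$, matches some kite and so makes its $k$-set monochromatic. Thus $\chi(H)>m$.

Regard $\RR^3$ as a subspace of $\RR^d$. The hyperedges are pairwise separated, and by Lemma \ref{lemma_separation} they remain so after a small perturbation that puts the vertices in general position in $\RR^d$. Now every hyperedge spans a $(k-1)$-simplex, and by the same lemma two of these simplices are disjoint or meet exactly in a common vertex. This is a geometric embedding of $H$. Since $m$ is arbitrary, A and C follow, and C implies B.
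\end{proof}

\subsection{Construction of the kites}
\label{subsection_construction}
Let $T\subseteq\RR$ be finite and nonempty, and let $\eta>0$. An \textit{$\eta$-copy} of $T$ in a set $X\subseteq \RR$ is a map $T\to X$ of the form
\[t\mapsto\alpha s(t)+\beta,\qquad\text{where $\alpha>0$, $\beta\in\RR$, and $|s(t)-t|<\eta$ for all $t\in T$.}\]

\begin{lemma}\label{lemma_copies}
For all $T$, $\eta$ and $m$ there is a finite set $X\subseteq\RR$ such that, for every $m$-coloring of $X$, some $\eta$-copy of $T$ in $X$ has monochromatic image.
\end{lemma}
\begin{proof}
The required property of $X$ is invariant under translation and positive scaling. For $m=1$ take $X=T$. If $X'$ works for $m-1$ colors, scale it into $(-\eta,\eta)$ and take $X=T+X'$. If each set $t+X'$ with $t\in T$ contains a point $s(t)$ of color $m$, then $s$ is the desired copy. Otherwise some $t+X'$ is colored from $[m-1]$ and contains the desired copy by induction.
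\end{proof}

Here is the picture behind the induction on $n$. We give each kite one more point, far away and roughly in its direction. The new points are taken on a single line, tilted so that some plane through it has all old points and all directions strictly on one side. The whole family then lies in a wedge whose edge is that line. We arrange many affine images of this wedge around the $z$-axis, like the pages of a book, with their new points in the set $X$ of Lemma \ref{lemma_copies}.

\begin{proof}[Proof of Proposition \ref{prop_kites}]
For $n=0$ take the single kite $(\emptyset,1)$. Suppose that $\cK$ is a suitable family of $n$-kites. Call the points of its kites \textit{old}, and let $T$ be its set of slopes. After a translation, every old point $(x,y,z)$ has $y>0$ and $z>0$. Fix a separating function for each pair of kites in $\cK$, and choose $\eta>0$ so small that all their inequalities (\ref{eqn_directions}) remain true when the slopes change by less than $\eta$.

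Take $X$ from Lemma \ref{lemma_copies}. There are finitely many pairs consisting of an $\eta$-copy of $T$ in $X$ and a color in $[m]$. List them as
\[\bigl(t\mapsto\alpha_js_j(t)+\beta_j,\ c_j\bigr),\qquad j=1,\dots,J.\]

\textbf{Step 1. Adding a point to each kite.}
Let $R>0$ be large. For $j\in[J]$, let $\cK_j$ arise from $\cK$ by adding to each kite $(P,t)$ the point
\[q_j(t)=\bigl(R,\ Rs_j(t),\ -s_j(t)\bigr)\]
with label $c_j$, keeping the slope $t$. If $h$ is the function fixed for a pair containing $(P,t)$, then
\[h(q_j(t))=R\,h_0\bigl(u(s_j(t))\bigr)+h\bigl(0,0,-s_j(t)\bigr).\]
By the choice of $\eta$, for large $R$ this is nonzero and has the sign of $h_0(u(t))$. We can therefore fix $R$ so that no $q_j(t)$ is old and each $\cK_j$ is a family of pairwise separated $(n+1)$-kites.

\medskip

\textbf{Step 2. Moving the families into disjoint wedges.}
Since $y+Rz>0$ at the old points, there is $N>0$ such that $|x-R|<N(y+Rz)$ for all old points $(x,y,z)$ and $1/t<N$ for all $t\in T$. Define affine bijections of $\RR^3$ by
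\[\Phi_j(x,y,z)=\bigl(y+Rz,\ \ x-R+2jN(y+Rz),\ \ \beta_j-\alpha_jz\bigr).\]
The linear part of $\Phi_j$ sends $u(t)$ to $t\cdot u(2jN+1/t)$. Accordingly, for each kite of $\cK_j$ we move its labeled points by $\Phi_j$ and replace its slope $t$ by $2jN+1/t$. Call the resulting family $\cK_j'$. Its kites are pairwise separated by the functions $h\circ\Phi_j^{-1}$, because every $t\in T$ is positive. The new points land on the $z$-axis:
\begin{equation}\label{eqn_axis}
\Phi_j(q_j(t))=\bigl(0,\ 0,\ \alpha_js_j(t)+\beta_j\bigr).
\end{equation}
By the choice of $N$, all other points of $\cK'_j$, and all its directions, lie in the open wedge
\[W_j=\{(x,y,z):|y-2jNx|<Nx\}.\]
We claim that $\cK_1'\cup\dots\cup\cK_J'$ is the required family of $(n+1)$-kites.

\medskip

\textbf{Step 3. Separating kites in different wedges.}
Take a kite of $\cK_i'$ and a kite of $\cK_j'$ with $i<j$, and let $(0,0,a)$ and $(0,0,b)$ be their respective points on the $z$-axis. The linear function $(2i+1)Nx-y$ is positive on $W_i$ and negative on $W_j$. Hence, for small $\varepsilon>0$, the function
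\[h(x,y,z)=(2i+1)Nx-y+\varepsilon(a-b)(z-a)\]
satisfies (\ref{eqn_directions}) and has the required strict signs at all points of the two kites off the $z$-axis. Also $h(0,0,a)=0$, and $h(0,0,b)=-\varepsilon(a-b)^2$ is negative unless these two points coincide. So $h$ separates the two kites.

\medskip

\textbf{Step 4. Matching a coloring.}
Let $c$ be an $m$-coloring of $\RR^3$. Apply Lemma \ref{lemma_copies} to the coloring $a\mapsto c(0,0,a)$ of $X$. By (\ref{eqn_axis}), there is $j$ such that $c(\Phi_j(q_j(t)))=c_j$ for all $t\in T$. By induction, the coloring $c\circ\Phi_j$ matches some kite of $\cK$, and by the choice of $j$ it also matches the extension of this kite in $\cK_j$. Thus $c$ matches a kite of $\cK_j'$.
\end{proof}

\section{\texorpdfstring{$\chi_s(M)$}{Xs(M)} is unbounded when \texorpdfstring{$1\leq s\leq d$}{1<=s<=d} and \texorpdfstring{$d\geq3$}{d>=3}}
\label{section_manifolds}
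For part D we must fit the simplices of Section \ref{section_linear} into a triangulation without subdividing them. All subdivisions below are simplicial and geometric. We begin with a standard observation.

\begin{lemma}\label{lemma_coning}
If $\sL$ is a subcomplex of a simplicial complex $\sK$, then every subdivision of $\sL$ extends to a subdivision of $\sK$.
\end{lemma}
\begin{proof}
Go through the faces of $\sK$ outside $\sL$ in order of increasing dimension, and replace each by the cone from its barycenter over its already subdivided boundary.
\end{proof}

\begin{prop}\label{prop_extension}
Let $E$ be a finite family of pairwise separated, affinely independent $(d+1)$-sets in the interior of a $d$-simplex $\Delta\subseteq\RR^d$. Then some subdivision of $\Delta$ has $\sigma_e=\conv(e)$ as a face for every $e\in E$.
\end{prop}
\begin{proof}
\textbf{Step 1. Shielding the simplices.}
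Let $\delta>0$ be small. For $e\in E$ with barycenter $b$, let $e^+$ consist of $e$ and the points $p+\delta(p-b)$, where $p$ runs over the midpoints of the edges of $\sigma_e$. Put $C_e=\conv(e^+)\subseteq\Delta$. A function separating $e$ from $f$ is positive at the midpoints for $e$ and negative at those for $f$, so for small $\delta$ it separates $e^+$ from $f^+$. By Lemma \ref{lemma_separation}, the polytopes $C_e$ have disjoint interiors.

Each midpoint $p$ lies strictly between the interior point $b$ and another point of $C_e$, so it is interior to $C_e$. Hence no supporting hyperplane of $C_e$ contains an edge of $\sigma_e$, and $\sigma_e$ meets $\partial C_e$ only in vertices of $\sigma_e$. Let $\sK_e$ be a triangulation of $C_e$ having $\sigma_e$ as a face: start with $\sigma_e$ and add the other points of $e^+$ one at a time, joining each to the boundary faces of the current convex hull that are visible from it.

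\medskip

\textbf{Step 2. Filling in the rest.}
Cut $\Delta$ into convex cells by the hyperplanes spanned by the $(d-1)$-faces of all the $\sK_e$, and let $\sS$ be the barycentric subdivision of this cell complex. Every face of $\sK_e$ is a union of faces of $\sS$. In particular, $\sS$ triangulates $C_e$ and induces a subdivision of the boundary complex $\partial\sK_e$. Since $\sigma_e$ meets $\partial\sK_e$ only in vertices, this subdivision together with the undivided faces of $\sigma_e$ is a subdivision of the subcomplex $\partial\sK_e\cup\sigma_e$. Extend it by Lemma \ref{lemma_coning} to a subdivision $\sK_e'$ of $\sK_e$. Then $\sK'_e$ contains $\sigma_e$ and agrees with $\sS$ on $\partial C_e$. Replacing $\sS$ by $\sK_e'$ inside each $C_e$ gives the required subdivision of $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Given $m$, take the hypergraph $H$ in $\RR^d$ from Subsection \ref{subsection_ABC} with $k=d+1$. Its hyperedges are affinely independent and pairwise separated, and $\chi(H)>m$. Enclose its vertices in the interior of a $d$-simplex $\Delta$, and identify $\Delta$ affinely with a $d$-face of a triangulation $\sT$ of $M$. Subdivide $\Delta$ by Proposition \ref{prop_extension}, and extend the subdivision to $\sT$ by Lemma \ref{lemma_coning}. Every hyperedge of $H$ is a face of the resulting triangulation of $M$. So every $m$-coloring of its vertices has a monochromatic $d$-face, and hence a monochromatic $s$-face for each $1\leq s\leq d$. Therefore $\chi_s(M)>m$ for all $m$.
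\end{proof}

\end{document}
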